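# Robust Classification in $\mathbb R^2$ by Peeling Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ red and blue points in the plane and an integer $k$, we want a line that misclassifies at most $k$ points and keeps the farthest of them as close as possible. Glazenburg, van Kreveld, and Staals proved three time bounds for solving this problem exactly, the first being $O(nk+n\log n)$. We give a short proof of all three, and lower the $k^3$ term in the second to $k^2$. The main step deletes small groups of constraints from a planar linear program, to find $O(k)$ segments that contain every valid red-blue intersection. The same step gives a fully dynamic data structure for linear programming with violations.

## 1 Introduction

A *separator* for a set $R$ of red points and a set $B$ of blue points is a line with a designated red side and blue side. Points strictly on the wrong side are *outliers*. When the two classes overlap, outliers are unavoidable, and one would like to control both their number and their distance to the line.

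**The goal.** Let $S_k$ be the set of separators with at most $k$ outliers, and let $k_{\min}$ be the least $k$ for which $S_k\neq\emptyset$. Let $M_{\max}(s)$ be the largest Euclidean distance from $s$ to an outlier, or $0$ if there is none. The *$k$-mis MinMax* problem [8] is to minimize $M_{\max}$ over $S_k$. In the dual plane $S_k$ is a polygonal region. Its complexity $|S_k|$ is the number of vertices on its boundary, counted over both assignments of colors to sides.

**Related Work.** Deciding whether $S_k$ is empty is a case of linear programming with violations. Everett, Robert, and van Kreveld [7] solve it in $O(nk+n\log n)$ time using levels in arrangements. Matoušek [9] enumerates optima by deleting their defining constraints. Chan [2] achieves $O((n+k^2)\log n)$ time with concave chain decompositions, which shallow cuttings provide deterministically [4]. Chan [3] also suggests constructing $S_k$ by tracing its boundary from the red-blue intersections.

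Glazenburg, van Kreveld, and Staals [8, Theorem 3] solve $k$-mis MinMax in

- $O(nk+n\log n)$ time,
- $O((n+|S_k|+k^3)\log^2 n)$ time, and
- $O(k^{4/3}n^{2/3}\log n+(n+k^2)\log n)$ time if $k=k_{\min}$.

They construct $S_k$ in three different ways, using map overlay, Chan's algorithm followed by tracing, and Wang's algorithm for many faces [11] (see also [12]). They then search $S_k$ for four types of candidate optima.

**Results.** We prove their theorem with an improved second bound.

**Theorem 1.** *Let $R\cup B$ be a set of $n$ points in $\mathbb R^2$, and let $1\le k\le n$. A separator minimizing $M_{\max}$ over $S_k$ can be computed, or $S_k$ reported empty, deterministically in*

- *(a) $O(nk+n\log n)$ time,*
- *(b) $O(n\log n+(k^2+|S_k|)\log^2 n)$ time, and*
- *(c) $O((n+k^{4/3}n^{2/3})\log n)$ time if $k=k_{\min}$.*

Bound (a) needs no construction of $S_k$: we merge four sorted lists, $k+1$ times. Bounds (b) and (c) come from a single walk in the dual arrangement. The walk rests on the observation that a separator in $S_k$ cannot have an outlier in each of $k+1$ disjoint groups. We use no chain decompositions, shallow cuttings, map overlay, or many-faces algorithm, and no lemma of [8]. The three classical facts we need are stated in Section 2.

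Several ideas are borrowed. The curve $\mu$ below is from [8], and Lemma 5 is a condensed form of the candidate analysis there. The use of the many-faces bound when $k=k_{\min}$ is also from [8]. Pairing red and blue levels is in the spirit of [7], and tracing with dynamic envelopes is due to Edelsbrunner and Welzl [6]. Peeling more layers than there are outliers appears in work of Agarwal, Har-Peled, and Yu [1]. To our knowledge, its use in Lemmas 6 and 7 is new.

These two lemmas also give the following result, which is not needed for Theorem 1.

**Theorem 2.** *Let $H$ be a changing set of at most $n$ halfplanes in general position, let $f$ be a linear function, and let $1\le k\le n$. A point minimizing $f$ among those outside at most $k$ halfplanes of $H$ (if one exists) can be maintained under insertions and deletions, in $O(n+k^2)$ space and deterministic amortized $O(k\log^2 n)$ time per update.*

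The structure of [8, Theorem 2] uses $O(n+k^2\log^2 n)$ space and expected amortized $O(k\log^3 n)$ time, and must know deletion times in advance. Removing that requirement was posed there as an open problem.

**Open Problems.** We do not settle whether $k$-mis MinMax can be solved in $O((n+k^2)\log n)$ time, as asked in [8]. Nor do we treat the approximation results of that paper.

## 2 Preliminaries

**General definitions.** We work on a real RAM. As in [8], all coordinates are distinct and no three points are collinear. We may assume that $R$ and $B$ are nonempty. After rotating the plane by a suitable multiple of $90^\circ$, any given separator has slope in $[-1,1]$ and its blue side on top. It therefore suffices to solve the problem in each of the four rotations, with blue on top, for a range of slopes containing $[-1,1]$.

We map the point $(a,b)$ to the line $y=ax-b$, and the separator $y=ax+b$ to the point $(a,-b)$. Let $H$ be the set of $n$ colored dual lines. No two are parallel and no three are concurrent. A point $p$ *violates* the red lines strictly below it and the blue lines strictly above it. These lines are dual to its outliers, and $v(p)$ denotes their number.

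Fix $c\ge1$ such that all vertices of the arrangement of $H$ satisfy $|x|<c$. This takes $O(n\log n)$ time, since the leftmost and rightmost vertices lie on lines that are consecutive in slope order. We work in the *strip* $[-c,c]\times\mathbb R$, whose two sides we call *walls*.

**Valid separators.** A point $p$ of the strip is *valid* if $v(p)\le k$. Let $S$ be the set of valid points. Let $r_i(x)$ be the height at $x$ of the $(i+1)$-st lowest red line, and $b_i(x)$ that of the $(i+1)$-st highest blue line. If there are too few lines, these *levels* are $+\infty$ and $-\infty$, respectively. A point violates at most $i$ red lines exactly when $y\le r_i(x)$, and symmetrically for blue. Hence

$$S=\bigcup_{i=0}^{k}\{(x,y): b_{k-i}(x)\le y\le r_i(x)\}. \tag{1}$$

The value of $v$ changes by one across an edge of the arrangement, and the edge itself takes the smaller value. So $S$ is the union of the closed valid faces, and its *boundary edges* are the edges with $v=k$.

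**Lemma 3.** *The boundary edges form disjoint simple curves, whose vertices have $v\in\{k-1,k\}$. Each curve contains a point of the left wall or a valid red-blue intersection.*

*Proof.* At a vertex $p$, each of the two lines carries one edge of value $v(p)$ and one of value $v(p)+1$. Thus $p$ has two boundary edges if $v(p)\in\{k-1,k\}$, and none otherwise. If the two lines have the same color, the two edges of equal value form their lower or upper envelope, so one goes left and one goes right. Hence a leftmost point of a curve is on the left wall or is a red-blue intersection. ∎

Boundary vertices are thus the separators through two input points with $k-1$ or $k$ outliers. This description does not depend on the rotation, so their number $m$ is at most $|S_k|$. There are at most $2m$ boundary edges.

**Lemma 4.** *A segment $pq$ meets at most $v(p)+v(q)+4$ lines of $H$ that do not contain it.*

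*Proof.* Such a line either passes through an endpoint, or strictly separates the endpoints and is violated by one of them. ∎

**Tools.** We use the following facts about a set of $n$ lines.

- **Fact A** [7]. The lowest (or highest) $k+1$ levels have $O(nk)$ edges in total, and can be computed in $O(nk+n\log n)$ time.
- **Fact B** [10]. The lower (or upper) envelope can be kept in a balanced search tree, with $O(n)$ space, $O(n\log n)$ construction time, and $O(\log^2 n)$ time per insertion or deletion of a line.
- **Fact C** [5]. Any $t$ faces of the arrangement have $O(t^{2/3}n^{2/3}+n)$ edges in total.

## 3 Exact algorithms for $k$-mis MinMax

We first minimize $M_{\max}$ within one vertical slab, which already gives bound (a). We then construct the boundary of $S$, and finally sweep over it to obtain (b) and (c).

### 3.1 Geometric properties

Put $\mu=(b_0+r_0)/2$ and $w=(b_0-r_0)/2$. We identify $\mu$ with its graph. If $w(x)\le0$ for some $x\in[-c,c]$, then $(x,\mu(x))$ has no outliers and is optimal. A scan of the envelopes $r_0$ and $b_0$ detects this, so assume $w>0$.

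Duality preserves vertical distances. For a separator of slope $x$, Euclidean distance is vertical distance divided by $\sqrt{1+x^2}$. So the value of $M_{\max}$ at a dual point is

$$E(x,y)=\frac{\max\{y-r_0(x),\ b_0(x)-y\}}{\sqrt{1+x^2}}=\frac{|y-\mu(x)|+w(x)}{\sqrt{1+x^2}}. \tag{2}$$

A *trapezoid* of a vertical slab is the closed part of the slab between two segments that span it without crossing. It may be degenerate, or unbounded above or below.

**Lemma 5.** *Let $W$ be a slab over which $r_0$ and $b_0$ are linear, and let $T$ be a nonempty finite union of trapezoids of $W$. The minimum of $E$ over $T$ is attained at one of these candidates:*

1. *on the left or right side of $W$, a point of $T$ vertically closest to $\mu$;*
2. *the leftmost or rightmost point of $T\cap\mu$.*

*Proof.* Let $N$ be the numerator in (2). If $N$ is affine along a segment, then $E$ is minimized over that segment at an endpoint. Indeed, let $\delta>0$ be the smaller endpoint value of $E$. Then $N-\delta\sqrt{1+x^2}$ is concave along the segment and nonnegative at both ends, hence nonnegative throughout.

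The minimum over $T$ exists because $E\to\infty$ as $|y|\to\infty$. Suppose it is attained at $p\notin\mu$. Moving vertically toward $\mu$ decreases $E$, so $p$ lies on the top or bottom segment of a trapezoid. The line $\mu$ cuts this segment into at most two pieces, and $N$ is affine on each. An endpoint of the piece containing $p$ is therefore optimal too.

So some optimum lies on a side of $W$ or on $\mu$. In the first case it is a candidate of type 1, by (2). In the second case $N=w$ is affine along $\mu$, so a candidate of type 2 is optimal. ∎

**A simple algorithm: proof of Theorem 1(a).** Compute $r_0,\dots,r_k$ and $b_0,\dots,b_k$ by Fact A. For each $i\le k$, merge the breakpoints of $r_i$, $b_{k-i}$, $r_0$, and $b_0$ to get slabs in which all four are linear. Shrink each slab to the part where $b_{k-i}\le r_i$, discarding it if that part is empty. There the $i$-th set in (1) is a single trapezoid, which Lemma 5 handles in constant time.

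Each level is scanned once, apart from the $k+1$ additional scans of $r_0$ and $b_0$. All scans together take $O(nk)$ time. ∎

### 3.2 Constructing the valid regions

By Lemma 3, we can reach every boundary curve by visiting the left wall and the valid red-blue intersections. We show that these intersections lie on few segments. In the next two lemmas, the red and blue envelopes are assumed to be stored as in Fact B.

**Lemma 6 (Peeling).** *Let $C$ be the strip, or the part of a line $\ell\in H$ in the strip. In $O(k\log^2 n)$ time we can find a set $X\subseteq H$ of at most $4(k+1)$ lines and a possibly empty segment $\sigma\subseteq C$ such that*

1. *no point of $\sigma$ violates a line outside $X$, and*
2. *every valid point of $C$ has the same $x$-coordinate as some point of $\sigma$.*

*Proof.* For a set $A$ of colored lines, let $I(A)\subseteq[-c,c]$ be the set of $x$-coordinates of the points that violate no line of $A$. We claim that some $A'\subseteq A$ with at most four lines has $I(A')=I(A)$.

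If $A$ lacks a color, take $A'=\emptyset$. Otherwise $I(A)=\{x\in[-c,c]:g(x)\le0\}$, where $g$ is the upper blue envelope minus the lower red envelope. The function $g$ is convex, and each of its linear pieces is the difference of two lines of $A$.

- If $I(A)$ is a nonempty interval, take the pieces just outside its two ends.
- If $I(A)$ is empty, take the pieces on either side of a minimum point of $g$ on $[-c,c]$.

Pieces beyond a wall are omitted. By convexity, at each point of $[-c,c]\setminus I(A)$ one of the chosen linear functions is positive. So their lines form the required set $A'$. The value and one-sided slopes of $g$ at any $x$ take $O(\log n)$ time to evaluate. Binary search on the breakpoints of each envelope thus finds the minimum and the zeros of $g$, and hence $A'$, in $O(\log^2 n)$ time.

Now start with $A=H$. If $C$ lies on $\ell$, give $\ell$ both colors and never delete it, which forces feasible points onto $\ell$. For $k+1$ rounds, compute $A'$ and delete its lines from $A$. Let $X$ be the set of deleted lines. Let $\sigma$ join two points that violate no remaining line, one at each end of the final interval $I(A)$. If that interval is empty, so is $\sigma$. Afterwards, restore the envelopes. Property 1 holds by convexity.

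For property 2, let $p\in C$ be valid. The $k+1$ deleted groups are disjoint, so in some round $p$ violates no line of $A'$. In that round its $x$-coordinate lies in $I(A')=I(A)$, and deletions only enlarge $I(A)$. ∎

**Lemma 7.** *In $O(k^2\log^2 n)$ time we can find $O(k)$ segments, called guides, that contain all valid red-blue intersections. For each guide we also get $O(k)$ lines that include every line violated anywhere on it.*

*Proof.* Apply Lemma 6 to the strip to get $X$ and $\sigma$. Then apply it to each $\ell\in X$ to get a segment $\sigma_\ell$, which contains all valid points of $\ell$. The guides are $\sigma$ and the segments $\sigma_\ell$.

Let $p$ be a valid intersection of a red line $r$ and a blue line $b$. If one of them is in $X$, then $p$ lies on its guide. Otherwise, let $q$ be the point of $\sigma$ with the same $x$-coordinate as $p$. It lies on or below $r$ and on or above $b$, so $q=p$. ∎

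**Lemma 8.** *The boundary of $S$ can be constructed in $O(n\log n+(k^2+m)\log^2 n)$ time. If $k=k_{\min}$, then $m=O(k^{4/3}n^{2/3}+n)$ and the time is $O((n+m)\log n+k^2\log^2 n)$.*

*Proof.* Sort the lines along the left wall, and add one more guide, spanning the wall from its lowest to its highest valid crossing (if any). Join all guides, in any order, into a polygonal path $\pi$. This path has $O(k)$ segments, and each of its vertices violates $O(k)$ lines.

A *stop* is a vertex of $\pi$, or a point where a segment of $\pi$ meets a line not containing that segment. By Lemma 4 there are $O(k^2)$ stops. By Lemmas 3 and 7, every boundary curve contains one.

We walk along $\pi$, keeping a face $F$ whose closure contains the current point. We store the value of $v$ on $F$ and, by Fact B, the lower envelope of the lines above $F$ and the upper envelope of the lines below it. Initialization takes $O(n\log n)$ time. Binary search finds where a ray leaves the closure of $F$, and the lines through that point, in $O(\log n)$ time. Changing to another face around the current point moves at most two lines between the envelopes, in $O(\log^2 n)$ time. The walk along $\pi$ therefore takes $O(k^2\log^2 n)$ time.

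At each stop we know the values of the incident edges. If one is a boundary edge that is not yet in our dictionary of reported edges, we trace its whole curve and then retrace our steps to the stop. While tracing, $F$ is the valid face next to the current edge, and each edge costs $O(\log n)$ time. At a vertex with $v=k$, the next edge bounds the same face. Only at a vertex with $v=k-1$ must we change $F$, in $O(\log^2 n)$ time. This gives the first bound.

If $k=k_{\min}$, no point has $v<k$. Then $F$ never changes along a curve, which gives the second time bound. Moreover, all edges of valid faces are boundary edges, and each curve bounds only one valid face. The curves are disjoint and each contains a stop, so there are $O(k^2)$ valid faces. Fact C now bounds $m$. ∎

### 3.3 Computing an optimal separator

**Lemma 9.** *Given the boundary of $S$, we can minimize $E$ over $S$ in $O((n+m)\log n)$ time.*

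*Proof.* Cut the strip into $O(n+m)$ slabs at the boundary vertices and at the breakpoints of $r_0$ and $b_0$. The boundary edges divide each slab into trapezoids. The interior of a trapezoid is valid exactly when its top edge is red; for the topmost one, exactly when $|R|\le k$. The closed valid trapezoids of all slabs together form $S$.

Sweep from left to right, keeping the boundary edges that span the current slab in a balanced search tree. Each edge is inserted and deleted once. In each slab, let $T$ be the union of the valid trapezoids, and locate the left endpoint $p$ of $\mu$ in the tree.

If $p\in T$, then $p$ is both the left candidate of type 1 and the leftmost point of $T\cap\mu$. Otherwise $p$ lies in an invalid trapezoid. Both candidates, if they exist, then lie on its top or bottom edge, because $\mu$ cannot reach $T$ without meeting one of these edges. The right side is symmetric. So we find the candidates of Lemma 5 in $O(\log n)$ time per slab. ∎

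**Proof of Theorem 1(b) and (c).** Lemmas 8 and 9 give (b), since $m\le|S_k|$. For $k=k_{\min}$ they give the time bound

$$O\big((n+k^{4/3}n^{2/3})\log n+k^2\log^2 n\big).$$

If $nk<k^2\log^2 n$, we run algorithm (a) instead. This proves (c), because

$$\min\{nk,\ k^2\log^2 n\}\le (nk)^{2/3}(k^2\log^2 n)^{1/3}=k^{4/3}n^{2/3}\log^{2/3}n. \qquad ∎$$

## 4 Dynamic linear programming with violations

**Proof of Theorem 2.** Choose coordinates so that $f(x,y)=x$; by general position, no bounding line is vertical. Color the lines bounding lower halfplanes red and the others blue, and store both envelopes by Fact B. Treat $c$ as a symbolic, arbitrarily large number.

If the left wall has a valid point, then $f$ is unbounded. Otherwise a leftmost valid point is a red-blue intersection. Indeed, from a point on no blue line we can move steeply down and to the left without new violations, and symmetrically for red.

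Divide the updates into phases of length $k$. At the start of a phase, compute the guides of Lemma 7 with $2k$ in place of $k$. When a line is inserted, add a guide for it by Lemma 6, again with $2k$. A currently valid point violated at most $2k$ lines at every earlier moment of the phase, since at most $k$ lines have been deleted. Hence the $O(k)$ guides contain all currently valid red-blue intersections, whether their lines are old or new.

Each guide stores the $O(k)$ lines found by its peeling, and every later update of the phase is applied to this set. The set keeps size $O(k)$ and includes all lines violated on the guide. The left wall serves as one more guide and stores all of $H$.

Along a guide, each line is violated on a prefix or a suffix. We keep the number of violations at the start of the guide, and a balanced tree of the positions where a violation ends (weight $-1$) or begins (weight $+1$). Ties put $-1$ first. Each node stores the sum and the minimum prefix sum of its subtree. This supports an update, and a search for the first valid point of the guide, in $O(\log n)$ time. We report the leftmost valid point over all guides.

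An update takes $O(k\log n)$ time in these trees and $O(k\log^2 n)$ time for the envelopes and a new guide. Starting a phase takes $O(k^2\log^2 n)$ time, which is $O(k\log^2 n)$ per update. The space is $O(n+k^2)$. ∎
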